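# A short proof of the Kalai–Mossel sharp threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalai and Mossel proved that every monotone symmetric function $f:A^n\to A$ has a sharp threshold on the simplex of probability measures on $A$. We give a short proof from first principles. It yields the optimal bound $O(1/\log n)$, due to Lepsveridze and Lin, with an explicit constant. The proof consists of one induction on $n$ and one integration along parallel lines. It uses no Fourier or Efron–Stein expansion, no hypercontractivity, and no quoted influence theorem.

## 1. Introduction

Let $A$ be a finite set of size $q\ge2$. Let $\Delta$ be the simplex of probability measures on $A$, and let $\gamma$ be normalized Lebesgue measure on $\Delta$. For $\mu\in\Delta$, write $\mathbf P_\mu$ for the product measure $\mu^{\otimes n}$ on $A^n$. Logarithms are natural.

A function $f:A^n\to A$ is *monotone* if, whenever $f(x)=a$ and $y$ is obtained from $x$ by changing some coordinates to $a$, also $f(y)=a$. It is *symmetric* if it is invariant under a transitive group of permutations of the $n$ coordinates.

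**Theorem.** *Let $n\ge 2$ and let $f:A^n\to A$ be monotone and symmetric. For every $a\in A$ and $0<\varepsilon\le 1/2$,*

$$
\gamma\{\mu:\ \varepsilon\le \mathbf P_\mu[f=a]\le 1-\varepsilon\}\ \le\ 20\,(q-1)^2\,\frac{\log(1-\varepsilon)-\log\varepsilon}{\log n}.
$$

### Previous results

For $q=2$, the threshold width $O(1/\log n)$ is due to Friedgut and Kalai [3], building on the influence theorems of [4] and [1].

For general $q$, the main theorem of Kalai and Mossel [5] is the bound

$$
C(q)\,\bigl(\log(1-\varepsilon)-\log\varepsilon\bigr)\,\frac{\log\log n}{\log n}.
$$

This is meaningful for $n\ge3$ and $\varepsilon\le1/2$, and the Theorem implies it throughout that range, since $\log\log n\ge\log\log3>0$. Their proof extends Talagrand's influence inequality, using the Efron–Stein decomposition and Wolff's hypercontractive estimate. It then discards a neighbourhood of the boundary of $\Delta$, where that inequality degenerates.

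Lepsveridze and Lin [7] removed the factor $\log\log n$, as conjectured in [5], and showed that the order $1/\log n$ is optimal. They transfer the problem to $[0,1]^n$ and quote Keller's strengthening [6] of the influence theorem of [1]. Their derivative bound also degenerates near the boundary, so they subdivide the simplex and integrate the singularity.

### What is new

Apart from the explicit constant, the statement of the Theorem is that of [7]. The contribution here is the proof, which is simpler in two ways.

1. **Parallel lines replace rays.** Both earlier proofs move $\mu$ along rays towards the point mass $\delta_a$, so a rare letter loses mass slowly. We move in the fixed direction $\sum_b(\delta_a-\delta_b)$, so every letter other than $a$ loses mass at the same rate. The derivative bound is then uniform over the simplex, and small atoms need no treatment.

2. **A direct induction replaces the analytic machinery.** The influence inequality needed for this direction has a constant independent of $\mu$. We prove it in full, by an induction whose main inputs are $\log t\le t-1$ and the triangle inequality.

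The scheme of bounding a derivative by influences comes from Margulis [8], Russo [11], and Friedgut and Kalai [3]. See Rossignol [10] for one-parameter families of measures on ordered alphabets. The idea of combining martingale increments with entropy is due to Falik and Samorodnitsky [2] and Rossignol [9], and Appendix B of [2] gives an inductive proof of a related inequality on the discrete cube. Lemma 2 below is a variant that tracks only the variances of the increments and works for every $\mu$. No result from these papers is assumed.

## 2. An influence inequality

Fix $a\in A$ and a measure $\mu\in\Delta$ of full support. Put $\psi(t)=t\log(1/t)$, with $\psi(0)=0$. We start with a crude logarithmic Sobolev inequality in one variable.

**Lemma 1.** *For every $u:A\to[0,\infty)$, with expectations taken under $\mu$,*

$$
\psi(\mathbf E u^2)\ \le\ \mathbf E\,\psi(u^2)+8\sum_{b\in A}\bigl(u(a)-u(b)\bigr)^2 .
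$$

*Proof.* We may assume that $u$ is not constant. Let $m=\min u$, $M=\max u$ and $S=\mathbf Eu^2>0$. Using $\log t\le t-1$, and then $0\le u^2-m^2\le 2u(M-m)$, we get

$$
\psi(S)-\mathbf E\,\psi(u^2)=\mathbf E\Bigl[u^2\log\frac{u^2}{S}\Bigr]
\le\frac{\operatorname{Var}(u^2)}{S}
\le\frac{\mathbf E[(u^2-m^2)^2]}{S}
\le 4(M-m)^2 .
$$

Finally, $(M-m)^2\le 2(u(a)-M)^2+2(u(a)-m)^2\le2\sum_b(u(a)-u(b))^2$. ∎

Let $X=(X_1,\dots,X_n)$ have law $\mathbf P_\mu$, and let $X^{i\to b}$ be $X$ with its $i$th coordinate replaced by $b$. For $g:A^n\to\mathbb R$ define

$$
J_i(g)=\sum_{b\in A}\mathbf E\,\bigl|g(X^{i\to a})-g(X^{i\to b})\bigr| .
$$

Note that this sum is not weighted by $\mu$. Define also the martingale increments of $g$ and their variances:

$$
d_ig=\mathbf E[g(X)\mid X_1,\dots,X_i]-\mathbf E[g(X)\mid X_1,\dots,X_{i-1}],
\qquad v_i(g)=\mathbf E[(d_ig)^2].
$$

The increments are orthogonal and sum to $g-\mathbf Eg$, so

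$$
\sum_i v_i(g)=\operatorname{Var}(g). \tag{1}
$$

Since $d_i$ is linear, the triangle inequality in $L^2$ gives

$$
\Bigl(\sqrt{v_i(g)}-\sqrt{v_i(g')}\Bigr)^2\le v_i(g-g'). \tag{2}
$$

**Lemma 2.** *Every $h:A^n\to\{0,1\}$ satisfies $v_i(h)\le J_i(h)$ for all $i$, and*

$$
\sum_{i=1}^n\psi\bigl(v_i(h)\bigr)\ \le\ 9\sum_{i=1}^nJ_i(h).
$$

*Proof.* We use induction on $n$. For $b\in A$ let $h_b(x_2,\dots,x_n)=h(b,x_2,\dots,x_n)$, keeping the labels $2,\dots,n$ for its coordinates. Thus $J_1(h)=\sum_b\mathbf E|h_a-h_b|$.

*The first coordinate.* The number $v_1(h)$ is the variance of $\mathbf Eh_b$ when $b$ has law $\mu$. Hence

$$
\sqrt{v_1(h)}\le\max_b|\mathbf Eh_a-\mathbf Eh_b|\le J_1(h).
$$

For $0\le t\le 1$ we have $t\le\sqrt t$. We also have $\psi(t)=2\sqrt t\,\psi(\sqrt t)\le\sqrt t$, because $\psi\le1/e$. Therefore

$$
v_1(h)\le J_1(h)\qquad\text{and}\qquad\psi\bigl(v_1(h)\bigr)\le J_1(h). \tag{3}
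$$

In particular, the lemma holds for $n=1$.

*The other coordinates.* For $i\ge2$, conditioning on $X_1$ gives

$$
v_i(h)=\sum_b\mu(b)\,v_i(h_b),\qquad J_i(h)=\sum_b\mu(b)\,J_i(h_b). \tag{4}
$$

So $v_i(h)\le J_i(h)$ by induction. Next, apply Lemma 1 to $u(b)=\sqrt{v_i(h_b)}$ and use (2):

$$
\psi\bigl(v_i(h)\bigr)\le\sum_b\mu(b)\,\psi\bigl(v_i(h_b)\bigr)+8\sum_bv_i(h_a-h_b).
$$

Sum this over $i\ge2$. Use the induction hypothesis and (4) for the first term on the right, and (1) for the second:

$$
\sum_{i\ge2}\psi\bigl(v_i(h)\bigr)\le 9\sum_{i\ge2}J_i(h)+8\sum_b\operatorname{Var}(h_a-h_b).
$$

Since $|h_a-h_b|\le1$, we have $\operatorname{Var}(h_a-h_b)\le\mathbf E|h_a-h_b|$. So the last term is at most $8J_1(h)$. Adding the second inequality of (3) completes the induction. ∎

**Corollary 3.** *If $h:A^n\to\{0,1\}$ is symmetric and $J=\sum_iJ_i(h)$, then*

$$
\operatorname{Var}(h)\log n\le 10\,J .
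$$

*Proof.* Let $V=\operatorname{Var}(h)\le 1$. We may assume $V>0$. By symmetry all the $J_i(h)$ are equal, so Lemma 2 gives $v_i(h)\le J/n$ for every $i$. In particular $J>0$. By (1) and Lemma 2,

$$
V\log\frac nJ\le\sum_i\psi\bigl(v_i(h)\bigr)\le 9J .
$$

Hence $V\log n\le 9J+V\log J\le10J$. ∎

## 3. Proof of the Theorem

Let $h$ be the indicator of $\{f=a\}$, which is symmetric. Put

$$
G(\mu)=\mathbf P_\mu[f=a]=\sum_{x\in A^n}h(x)\prod_{j=1}^n\mu(x_j),
\qquad L=\log\frac{1-\varepsilon}{\varepsilon}.
$$

If $h$ is constant, the set in the Theorem is empty. Otherwise $0<G<1$ on the interior $\Delta^\circ$ of the simplex. The boundary has measure zero, so it suffices to bound the measure of

$$
B=\{\mu\in\Delta^\circ:\ \varepsilon\le G(\mu)\le1-\varepsilon\}.
$$

**The set $B$ is thin in one fixed direction.** Let $w=\sum_b(\delta_a-\delta_b)$, so that $w(a)=q-1$ and $w(b)=-1$ for $b\ne a$. By the product rule, the derivative of $G$ along $w$ is

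$$
\partial_wG(\mu)=\sum_{i=1}^n\sum_{b\in A}\mathbf E\bigl[h(X^{i\to a})-h(X^{i\to b})\bigr]=\sum_{i=1}^nJ_i(h).
$$

The last equality holds because monotonicity makes each difference nonnegative. Since $\operatorname{Var}(h)=G(1-G)$, Corollary 3 gives

$$
\partial_w\log\frac{G}{1-G}=\frac{\partial_wG}{G(1-G)}\ \ge\ \frac{\log n}{10}
\qquad\text{everywhere on }\Delta^\circ .
$$

On $B$, the function $\log\frac G{1-G}$ takes values in $[-L,L]$. As $\Delta^\circ$ is convex, it follows that for every $\nu\in\Delta$,

$$
\{s\in\mathbb R:\ \nu+sw\in B\}\quad\text{has length at most}\quad\frac{20L}{\log n}. \tag{5}
$$

**Hence $B$ has small volume.** Let $F=\{\nu\in\Delta:\nu(a)=0\}$, and let $|F|$ be its $(q-2)$-dimensional volume, with $|F|=1$ if $q=2$. Every $\mu\in\Delta$ can be written uniquely as $\nu+sw$ with $\nu\in F$: take $s=\mu(a)/(q-1)$, and $\nu(b)=\mu(b)+s$ for $b\neq a$.

The coordinates $(\nu,s)$ are affine, so we may use them to compute ratios of volumes. In these coordinates, $\Delta$ is a $(q-1)$-dimensional pyramid with base $F$ and height $1/(q-1)$. Its volume is therefore $|F|/(q-1)^2$. By (5) and Fubini's theorem, $B$ has volume at most $|F|\cdot20L/\log n$. Dividing,

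$$
\gamma(B)\le\frac{20\,(q-1)^2L}{\log n}. \qquad ∎
$$

## 4. Two remarks

**The change of direction matters.** No uniform bound like (5) holds along the rays used in [5] and [7]. Take $A=\{0,1,2\}$ and $a=0$. Let $f(x)=2$ if some coordinate of $x$ equals $2$, and $f(x)=0$ otherwise. This function is monotone and symmetric, and $G(\mu)=(1-\mu(2))^n$. If $\nu\in F$ has $\nu(2)=1/n$, then

$$
G\bigl(t\delta_0+(1-t)\nu\bigr)=\Bigl(1-\frac{1-t}{n}\Bigr)^n\longrightarrow e^{-(1-t)},
$$

so there is no sharp threshold on this ray. This is why the earlier proofs must keep track of the smallest atoms.

**The two simplifications are independent.** The quantity $J_i(h)$ is at least the probability that $b\mapsto h(X^{i\to b})$ is nonconstant, which is the influence considered in [1]. So Corollary 3, with an unspecified absolute constant, also follows from the theorem of [1]. For a reader who accepts that classical theorem, Section 3 alone gives the optimal bound of [7]. Section 2 makes the proof self-contained.
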